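\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Concavity and the extinction moment of decomposable branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Vatutin and Dyakonova on the
probability that a decomposable critical Galton--Watson process with $N$ types
dies out exactly at moment $n$. The local asymptotics is deduced from the
asymptotics of the survival probability by a single application of Jensen's
inequality and a Tauberian argument. This deduction uses no moments of the
offspring laws.

Concavity also gives a common proof of their four limit theorems for the
process conditioned on its extinction moment.
\end{abstract}

\section{Introduction}

Let $\mathbf{Z}(n)=(Z_1(n),\dots,Z_N(n))$, $n=0,1,\dots$, be a Galton--Watson
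process with $N\geq2$ types, and let $T$ be its extinction moment. The process
is assumed to be decomposable: the number $\eta_{i,j}$ of type $j$ children of a
type $i$ particle is zero for $j<i$. We write $\mathbf{P}_i$ and $\mathbf{E}_i$
when the process starts from one particle of type $i$. Our purpose is to give a
simple derivation of the asymptotics of $\mathbf{P}_i(T=n)$.

For a critical process with one type this asymptotics is classical (see
\cite{AN}, \cite{KNS}). For decomposable critical processes, the probability of
survival and the limit laws given survival were studied by Foster and Ney
\cite{FN}, \cite{FN2} and in \cite{Og}, \cite{Po}, \cite{Su}, \cite{V}. The event
$\{T=n\}$ was treated by Vatutin and Dyakonova \cite{VD}, and Theorems
\ref{T_loc}--\ref{T_final} below are theirs. The sequel \cite{VD2} builds on
these results. We know of no other proof of them.

Put $m_{i,j}=\mathbf{E}\eta_{i,j}$. As in \cite{VD}, \textbf{Hypothesis A} means
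that all the $\eta_{i,j}$ have finite second moments and
\[
m_{i,i}=1,\quad b_i:=\tfrac12\mathrm{Var}\,\eta_{i,i}>0\quad(i\leq N),
\qquad m_{i,i+1}>0\quad(i<N).
\]
It is in force throughout. Set
\[
\gamma_i=2^{i-N},\qquad
c_i=b_N^{-\gamma_i}\prod_{j=i}^{N-1}\Big(\frac{m_{j,j+1}}{b_j}\Big)^{1/2^{j-i+1}},
\qquad g_i=\gamma_ic_i ,
\]
so that $c_N=1/b_N$ and $c_i=(m_{i,i+1}c_{i+1}/b_i)^{1/2}$. The main result is
the following local limit theorem.

\begin{theorem}\label{T_loc}
Under Hypothesis A, as $n\to\infty$,
\[
\mathbf{P}_i(T=n)\sim\frac{g_i}{n^{1+\gamma_i}},\qquad i=1,\dots,N.
\]
\end{theorem}

The proof in \cite{VD} starts from the Foster--Ney asymptotics of
$\mathbf{P}_i(T>n)$ and applies a Tauberian theorem to type $N$. For each of the
other types, a second order Taylor expansion and the result for the next types
give a perturbed linear recurrence for $\mathbf{P}_i(T=n)$. A separate lemma
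solves this recurrence, and the constants are then matched.

We start from the same tail asymptotics, but need neither the expansion nor the
recurrence. The point is that a lower bound on the ratios
$\mathbf{P}_i(T=k+1)/\mathbf{P}_i(T=k)$, once attained, is never lost
(Lemma~\ref{L_persist}). This allows the tail to be differentiated, and
$g_i=\gamma_ic_i$ appears by itself. The argument consists of
Lemma~\ref{L_persist} and Section~\ref{S_main}. For completeness, the tail
asymptotics is also proved, in Section~\ref{S_aux}.

To state the conditional limit theorems, put
\[
a_{i,l}=\frac1{(l-i)!}\prod_{j=i}^{l-1}m_{j,j+1},\qquad
D_i=\prod_{j=1}^{i}\Big(\frac{m_{j,j+1}}{b_j}\Big)^{1/2^j},
\]
with $a_{i,i}=D_0=1$. For $\lambda_l\geq0$ let
$\Phi_i(\lambda_i,\dots,\lambda_N)=v(1)$, where
\begin{equation}\label{Ric}
v'(t)=-b_iv^2(t)+\sum_{l>i}(l-i)a_{i,l}\lambda_lt^{l-i-1},\qquad v(0)=\lambda_i .
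\end{equation}
The solution is nonnegative and bounded on bounded intervals, it is positive if
$\lambda_i>0$, and it depends smoothly on the $\lambda_l$. Rescaling time gives
$tv(t)=\Phi_i(\lambda_it,\dots,\lambda_Nt^{N-i+1})$. Differentiating this at
$t=1$, and linearizing (\ref{Ric}) at zero, we get
\[
\sum_{l\geq i}(l-i+1)\lambda_l\frac{\partial\Phi_i}{\partial\lambda_l}
=\Phi_i-b_i\Phi_i^2+\sum_{l>i}(l-i)a_{i,l}\lambda_l,\qquad
\Phi_i(\mathbf0)=0,\quad\frac{\partial\Phi_i}{\partial\lambda_l}(\mathbf0)=a_{i,l}.
\]
This is the problem by which $\Phi_i$ is defined in \cite{VD}, following
\cite{FN2}, where its solution is shown to be unique.

Write $\mathbf{s}^{\mathbf{z}}=s_1^{z_1}\cdots s_N^{z_N}$ and
\[
\Psi(m,n;\mathbf{s})=\mathbf{E}_1\big[\mathbf{s}^{\mathbf{Z}(m)}\,\big|\,T=n\big].
\]
In the next four theorems $n\to\infty$, $m=m(n)$, and the $\lambda_l\geq0$ are
fixed. Components of $\mathbf{s}$ which are not specified are arbitrary numbers
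in $[0,1]$. The notation $a\ll b$ means $a/b\to0$.

\begin{theorem}\label{T_init}
If $1\ll m\ll n^{\gamma_1}$ and $s_l=\exp\{-\lambda_l/m^l\}$ for all $l$, then
\[
\Psi(m,n;\mathbf{s})\to\frac{\partial\Phi_1}{\partial\lambda_1}(\lambda_1,\dots,\lambda_N).
\]
\end{theorem}

\begin{theorem}\label{T_sharp}
If $m\sim yn^{\gamma_i}$ with $y>0$, $1\leq i<N$, and
$s_l=\exp\{-\lambda_l/n^{(l-i+1)\gamma_i}\}$ for $l\geq i$, then
\[
\Psi(m,n;\mathbf{s})\to\frac{D_{i-1}}{g_1}
\Big(g_i\frac{\partial}{\partial\lambda_i}+g_{i+1}\frac{\partial}{\partial\lambda_{i+1}}\Big)
\Big(\frac{\Phi_i(\lambda_i'y,\dots,\lambda_N'y^{N-i+1})}{y}\Big)^{1/2^{i-1}},
\]
where $\lambda_l'=\lambda_l+c_l$ for $l=i,i+1$ and $\lambda_l'=\lambda_l$ for $l>i+1$.
\end{theorem}

In the arXiv version of \cite{VD} the exponent in this theorem is misprinted as
$1/2^i$. The lemma from which the theorem is deduced there has $1/2^{i-1}$.

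\begin{theorem}\label{T_interm}
If $n^{\gamma_i}\ll m\ll n^{\gamma_{i+1}}$ with $1\leq i<N$, and
$s_l=\exp\{-\lambda_l/(n^{\gamma_{i+1}}m^{l-i-1})\}$ for $l>i$, then
\[
\Psi(m,n;\mathbf{s})\to\frac{D_i}{2^i}\,\frac{g_{i+1}}{g_1}
\Big(c_{i+1}+\sum_{l>i}a_{i+1,l}\lambda_l\Big)^{-1+1/2^i}.
\]
\end{theorem}

\begin{theorem}\label{T_final}
If $m\sim yn$ with $0<y<1$, and $s_N=\exp\{-\lambda_N/(b_Nn)\}$, then
\[
\Psi(m,n;\mathbf{s})\to
\big(1+(1-y)\lambda_N\big)^{-1+\gamma_1}\big(1+y(1-y)\lambda_N\big)^{-1-\gamma_1}.
\]
\end{theorem}

In \cite{VD} these four ranges of $m$ are handled separately, by means of
second moment asymptotics, total progeny estimates and Vitali's theorem. Here
they are four substitutions into Lemma~\ref{L_diff}.

\section{Preliminary arguments}

Inequalities between vectors and products of vectors are understood
componentwise. For $\mathbf{u}\in[0,1]^N$ put
\[
Q_i(k;\mathbf{u})=1-\mathbf{E}_i\big[(\mathbf1-\mathbf{u})^{\mathbf{Z}(k)}\big],
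\qquad F_i(\mathbf{u})=Q_i(1;\mathbf{u}).
\]
Then $\mathbf{Q}(k;\cdot)$ is the $k$-th iterate of $\mathbf{F}$, and $F_i$
depends on $u_i,\dots,u_N$ only. Moreover,
\begin{equation}\label{Conc}
Q_i(k;\cdot)\ \text{is nondecreasing and concave on every segment }
[\mathbf{u},\mathbf{u}']\text{ with }\mathbf{u}\leq\mathbf{u}'.
\end{equation}
Indeed, along such a segment a monomial $(\mathbf1-\mathbf{u})^{\mathbf{z}}$ is
a product of nonnegative nonincreasing affine functions, so it is nonincreasing
and convex.

Let
\[
q_i(k)=\mathbf{P}_i(T>k)=Q_i(k;\mathbf1),\qquad
p_i(k)=\mathbf{P}_i(T=k)=q_i(k-1)-q_i(k).
\]
Given $\rho>0$, call type $i$ \emph{good at moment} $k\geq1$ if
$p_i(k+1)\geq\rho\,p_i(k)$.

\begin{lemma}\label{L_persist}
If the types $i,\dots,N$ are all good at moment $k$, then they are all good at
every later moment.
\end{lemma}

\textbf{Proof.} Type $j$ is good at $k$ exactly when
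\[
q_j(k)\geq\frac{\rho\,q_j(k-1)+q_j(k+1)}{1+\rho}.
\]
Suppose this holds for all $j\geq i$. For such $j$ the function $F_j$ involves
only the coordinates $i,\dots,N$. Since $\mathbf{q}(k+1)\leq\mathbf{q}(k-1)$,
property (\ref{Conc}) gives
\[
q_j(k+1)=F_j(\mathbf{q}(k))
\geq F_j\Big(\frac{\rho\,\mathbf{q}(k-1)+\mathbf{q}(k+1)}{1+\rho}\Big)
\geq\frac{\rho\,q_j(k)+q_j(k+2)}{1+\rho}.
\]
Thus type $j$ is good at $k+1$, and the claim follows by induction.
\hfill$\square$

\medskip
With a single type the lemma is the classical remark that $p(k+1)/p(k)$, being
the slope of a chord of the offspring generating function, is nondecreasing
(cf.\ \cite[Ch.~I]{AN}).

The only other ingredient is the tail asymptotics of Foster and Ney
\cite[Theorem~1]{FN}, which is the starting point of \cite{VD} as well. Its
proof in Section~\ref{S_tail} does not depend on Section~\ref{S_main}.

\begin{theorem}\label{T_FN}
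As $n\to\infty$, $q_i(n)\sim c_in^{-\gamma_i}$ for $i=1,\dots,N$.
\end{theorem}

\section{Proof of Theorem \ref{T_loc}}\label{S_main}

By Theorem~\ref{T_FN}, both $q_i(a)-q_i(2a)$ and $q_i(2a)-q_i(3a)$ are
asymptotic to positive multiples of $a^{-\gamma_i}$. Hence there is $K>0$ such
that, for all $i$ and all large integers $a$,
\begin{equation}\label{Blocks}
\sum_{k=a+1}^{2a}p_i(k+a)>e^{-K}\sum_{k=a+1}^{2a}p_i(k).
\end{equation}
Take $n$ large and put
\[
C=3^{N+1}K,\qquad\rho=e^{-C/n},\qquad a_0=\lceil n/3^{N+1}\rceil .
\]

\emph{If $a\geq a_0$, then each type is good at some moment in $(a,3a)$.}
Otherwise, for some $i$ we would have
$p_i(k+a)\leq\rho^ap_i(k)\leq e^{-K}p_i(k)$ for all $a<k\leq2a$, contrary to
(\ref{Blocks}).

\emph{All types are good at all moments $k\geq n/2$.} Type $N$ is good at some
moment in $(a_0,3a_0)$, so by Lemma~\ref{L_persist} it is good from $3a_0$ on.
If the types $i+1,\dots,N$ are good from a moment $a\geq a_0$ on, then type $i$
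joins them at some moment in $(a,3a)$, and by the lemma the types $i,\dots,N$
are good from $3a$ on. Thus all types are good from $3^Na_0\leq n/2$ on.

We finish as in the proof of the monotone density theorem
\cite[\S1.7]{BGT}. Fix $\sigma\in(0,1/2)$ and let $L=\lfloor\sigma n\rfloor$. By
what has just been shown,
\[
e^{-C\sigma}p_i(n-k)\leq p_i(n)\leq e^{C\sigma}p_i(n+k),\qquad0\leq k\leq L.
\]
Averaging the left inequality over $0\leq k<L$ and the right one over
$0<k\leq L$, we obtain
\[
e^{-C\sigma}\,\frac{q_i(n-L)-q_i(n)}{L}\leq p_i(n)
\leq e^{C\sigma}\,\frac{q_i(n)-q_i(n+L)}{L}.
\]
Multiply by $n/q_i(n)$. By Theorem~\ref{T_FN}, the two bounds converge as
$n\to\infty$ to
\[
e^{-C\sigma}\,\frac{(1-\sigma)^{-\gamma_i}-1}{\sigma}
\qquad\text{and}\qquad
e^{C\sigma}\,\frac{1-(1+\sigma)^{-\gamma_i}}{\sigma}.
\]
Both tend to $\gamma_i$ as $\sigma\downarrow0$. Therefore
$p_i(n)\sim\gamma_iq_i(n)/n\sim g_in^{-1-\gamma_i}$. \hfill$\square$

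\medskip
\textbf{Remark.} Hypothesis A entered only through the regular variation of the
$q_i$. The same lines show, with no moment assumptions, that if $\eta_{i,j}=0$
for $j<i$ and each $q_i$ is regularly varying with some index $-\gamma_i<0$,
then $\mathbf{P}_i(T=n)\sim\gamma_i\mathbf{P}_i(T>n)/n$ for all $i$.

\section{Auxiliary lemmas}\label{S_aux}

This section proves Theorem~\ref{T_FN} and prepares the conditional limit
theorems. Asymptotic formulas of the kind given in Lemmas~\ref{L_root} and
\ref{L_Euler} go back to \cite{FN}, \cite{FN2}, \cite{V} and \cite{VD}. We read
them off from the expansion
\begin{equation}\label{Exp}
F_j(\mathbf{u})=u_j-(b_j+o(1))u_j^2+\sum_{l>j}(m_{j,l}+o(1))u_l,
\qquad(u_j,\dots,u_N)\to\mathbf0 .
\end{equation}
When $u_l=0$ for all $l>j$, this is Taylor's formula for the generating
function of $\eta_{j,j}$. The general case follows by the mean value theorem,
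because $\partial F_j/\partial u_l\to m_{j,l}$.

Note also that $\mathbf{Q}(k;\mathbf{u})\leq\mathbf{q}(k)\to\mathbf0$. Indeed,
$\mathbf{q}(k)$ decreases to a fixed point $\mathbf{q}$ of $\mathbf{F}$. If $q_j$
were its last nonzero component, we would get
$q_j=1-\mathbf{E}(1-q_j)^{\eta_{j,j}}<q_j$, since $\eta_{j,j}$ has mean one and
is not constant.

Below, $m\to\infty$, $\mathbf{u}\in[0,1]^N$ and the other parameters depend on
$n\to\infty$.

\subsection{Passing to the preceding type}\label{S_tail}

Say that type $j$ \emph{has level} $w=w(n)>0$ if, whenever $k\sim m$,
\[
Q_j(k;\mathbf{u})\sim w\qquad\text{and}\qquad Q_l(k;\mathbf{u})=o(w),\quad l>j.
\]
These relations are then uniform in $k$ over any range $|k-m|=o(m)$.

\begin{lemma}\label{L_root}
If type $j+1$ has level $w$ and $m^{-2}\ll w\ll1$, then type $j$ has level
$z=(m_{j,j+1}w/b_j)^{1/2}$.
\end{lemma}

\textbf{Proof.} Since $w=o(z)$, it suffices to show that
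$Q_j(k;\mathbf{u})\sim z$ for $k\sim m$. Choose integers $L$ with
$1/z\ll L\ll m$, and put $\xi_\nu=Q_j(\nu;\mathbf{u})$. Uniformly in
$k-L\leq\nu\leq k$ we have $\xi_\nu\to0$ and, by (\ref{Exp}),
\[
\xi_{\nu+1}-\xi_\nu=(b_j+o(1))z^2-(b_j+o(1))\xi_\nu^2 .
\]
In particular, the step is $o(z+\xi_\nu)$. So for each $\sigma\in(0,1)$ there is
$c>0$ such that, for large $n$,
\[
\begin{array}{llcl}
\text{(i)}&\xi_\nu\geq(1+\sigma)z&\Longrightarrow&z\leq\xi_{\nu+1}\leq\xi_\nu-c\xi_\nu^2,\\[2pt]
\text{(ii)}&\xi_\nu\leq(1-\sigma)z&\Longrightarrow&\xi_\nu+cz^2\leq\xi_{\nu+1}\leq z,\\[2pt]
\text{(iii)}&|\xi_\nu-z|<\sigma z&\Longrightarrow&|\xi_{\nu+1}-z|\leq2\sigma z.
\end{array}
\]
In case (i), $1/\xi_{\nu+1}\geq1/\xi_\nu+c$. Hence neither (i) nor (ii) can last
for more than $1/(cz)=o(L)$ consecutive steps, and neither can be followed
immediately by the other. Thus (iii) occurs at some $\nu<k$. Steps of kinds (i)
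and (ii) do not increase the distance to $z$, so $|\xi_k-z|\leq2\sigma z$.
\hfill$\square$

\medskip
\textbf{Proof of Theorem \ref{T_FN}.} By (\ref{Exp}),
$1/q_N(k+1)-1/q_N(k)\to b_N$, whence $q_N(k)\sim c_N/k$. So for
$\mathbf{u}=\mathbf1$ and $m=n$, type $N$ has level $c_N/n$. Applying
Lemma~\ref{L_root} repeatedly, we find that type $i$ has level
$c_in^{-\gamma_i}$. \hfill$\square$

\subsection{Generating functions and their increments}

Fix a type $r$ and a number $y\geq0$, and put $\kappa=1/2^{r-1}$. For
$\mathbf{x}=(x_r,\dots,x_N)\geq\mathbf0$ let
\begin{equation}\label{phi}
\varphi(\mathbf{x})=\frac{\Phi_r(y\mathbf{x})}{y}\quad\text{if }y>0,\qquad
\varphi(\mathbf{x})=\sum_{l\geq r}a_{r,l}x_l\quad\text{if }y=0 .
\end{equation}
In both cases $\varphi(\mathbf{x})=v_r(1)$, where
$\mathbf{v}(0)=\mathbf{x}$ and
\begin{equation}\label{Sys}
v_r'=m_{r,r+1}v_{r+1}-yb_rv_r^2,\qquad v_l'=m_{l,l+1}v_{l+1}\quad(l>r),
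\end{equation}
terms with the index $N+1$ being omitted. Indeed, the linear equations give
\[
m_{r,r+1}v_{r+1}(t)=\sum_{l>r}(l-r)a_{r,l}x_lt^{l-r-1},
\]
so that $yv_r$ solves (\ref{Ric}) with $i=r$ and $\lambda_l=yx_l$. For $y=0$ one
simply integrates.

\begin{lemma}\label{L_Euler}
Suppose that $\varepsilon m\to y$, $\varepsilon m^2\to\infty$ and
\[
u_l=(x_l+o(1))\,\varepsilon m^{r-l},\qquad l\geq r,
\]
where $x_r>0$. Then, whatever $u_1,\dots,u_{r-1}\in[0,1]$ are,
\[
Q_1(m;\mathbf{u})\sim D_{r-1}\big(\varepsilon\varphi(\mathbf{x})\big)^{\kappa}.
\]
\end{lemma}

\textbf{Proof.} For $l\geq r$ put
$V_l(k)=Q_l(k;\mathbf{u})/(\varepsilon m^{r-l})$. Since
$F_l(\mathbf{u})\leq u_l+\sum_{j>l}m_{l,j}u_j$, the quantity $\max_lV_l(k)$ grows
at each step by a factor of at most $1+O(1/m)$. It is therefore bounded for
$k\leq2m$. Write (\ref{Sys}) as $\mathbf{v}'=\mathbf{G}(\mathbf{v})$. Then
(\ref{Exp}) gives, uniformly in $k<2m$,
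\[
\mathbf{V}(k+1)=\mathbf{V}(k)+m^{-1}\mathbf{G}(\mathbf{V}(k))+o(m^{-1}).
\]
The sequence $\mathbf{v}(k/m)$ satisfies the same relation, and $\mathbf{G}$ is
Lipschitz on bounded sets. So the errors $e_k=|\mathbf{V}(k)-\mathbf{v}(k/m)|$
satisfy $e_0=o(1)$ and $e_{k+1}\leq(1+O(1/m))e_k+o(1/m)$, whence
$\max_{k\leq2m}e_k\to0$. Thus type $r$ has level
$\varepsilon\varphi(\mathbf{x})$. It remains to apply Lemma~\ref{L_root} $r-1$
times. \hfill$\square$

\medskip
The next lemma is an instance of the familiar fact that convergence of concave
functions entails convergence of their slopes (see \cite[\S\S24--25]{R}).

\begin{lemma}\label{L_diff}
In the setting of Lemma~\ref{L_Euler}, let $\boldsymbol\delta\geq\mathbf0$ and
$R\to\infty$ be such that
\[
R\delta_l=(d_l+o(1))\,\varepsilon m^{r-l},\qquad l\geq r,
\]
and $\mathbf{u}\pm\tau_0R\boldsymbol\delta\in[0,1]^N$ for some $\tau_0>0$ and all
large $n$. Then
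\[
\frac{R}{\varepsilon^{\kappa}}\big(Q_1(m;\mathbf{u}+\boldsymbol\delta)-Q_1(m;\mathbf{u})\big)
\to D_{r-1}\sum_{l\geq r}d_l\frac{\partial\varphi^{\kappa}}{\partial x_l}(\mathbf{x}).
\]
\end{lemma}

\textbf{Proof.} By (\ref{Conc}) the functions
$f_n(\tau)=\varepsilon^{-\kappa}Q_1(m;\mathbf{u}+\tau R\boldsymbol\delta)$ are
concave for $|\tau|<\tau_0$. By Lemma~\ref{L_Euler} they converge there to
$f(\tau)=D_{r-1}\varphi^{\kappa}(\mathbf{x}+\tau\mathbf{d})$. For
$1/R<\tau<\tau_0$,
\[
\frac{f_n(\tau)-f_n(0)}{\tau}\leq R\big(f_n(1/R)-f_n(0)\big)
\leq\frac{f_n(0)-f_n(-\tau)}{\tau}.
\]
Letting $n\to\infty$ and then $\tau\downarrow0$, we see that the middle term
tends to $f'(0)$. \hfill$\square$

\section{Proof of the limit theorems}

As in \cite{VD}, we begin with the branching property at moment $m$. For
$k\geq m$ it gives
\[
\mathbf{E}_1\big[\mathbf{s}^{\mathbf{Z}(m)};\,T\leq k\big]
=1-Q_1\big(m;\mathbf1-\mathbf{s}+\mathbf{s}\,\mathbf{q}(k-m)\big).
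\]
Taking $k=n$ and $k=n-1$, we obtain
\begin{equation}\label{Id}
\Psi(m,n;\mathbf{s})=\frac{Q_1(m;\mathbf{u}+\boldsymbol\delta)-Q_1(m;\mathbf{u})}{p_1(n)},
\end{equation}
where
\[
\mathbf{u}=\mathbf1-\mathbf{s}+\mathbf{s}\,\mathbf{q}(n-m),\qquad
\boldsymbol\delta=\mathbf{s}\,\mathbf{p}(n-m).
\]
The asymptotics of $\mathbf{q}(n-m)$ and $\mathbf{p}(n-m)$ are given by
Theorems~\ref{T_FN} and \ref{T_loc}. It remains to identify the parameters of
Lemma~\ref{L_diff}.

\medskip
\textbf{Proof of Theorem \ref{T_init}.} Suppose first that all $\lambda_l>0$.
Take $r=1$, $\varepsilon=1/m$, $y=1$ and $R=1/(mp_1(n-m))\to\infty$. Since
$m\ll n^{\gamma_1}$ and $\gamma_l\geq l\gamma_1$, we have $q_l(n-m)=o(m^{-l})$ for
all $l$, and $p_l(n-m)/p_1(n-m)=o(m^{1-l})$ for $l>1$. Hence $x_l=\lambda_l$ and
$\mathbf{d}=(1,0,\dots,0)$, and any $\tau_0<\lambda_1$ will do. As
$R/\varepsilon\sim1/p_1(n)$, Lemma~\ref{L_diff} and (\ref{Id}) give the stated
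limit. This limit is continuous on the closed orthant and equals $1$ at the
origin. By the continuity theorem for Laplace transforms, the convergence holds
for all $\lambda_l\geq0$. \hfill$\square$

\medskip
In the other three theorems we take $R=n$ and $\varepsilon=n^{-\gamma_r}$, so that
$p_1(n)\sim g_1\varepsilon^{\kappa}/R$. Since $np_l(n-m)=O(q_l(n-m))=o(1)$, the
vectors $\mathbf{u}\pm\tau_0n\boldsymbol\delta$ lie in $[0,1]^N$ for small
$\tau_0$ and large $n$. Thus Lemma~\ref{L_diff} and (\ref{Id}) yield
\begin{equation}\label{Lim}
\Psi(m,n;\mathbf{s})\to\frac{D_{r-1}}{g_1}
\sum_{l\geq r}d_l\frac{\partial\varphi^{\kappa}}{\partial x_l}(\mathbf{x}).
\end{equation}
When $m=o(n)$, the vectors $\mathbf{x}$ and $\mathbf{d}$ are found from
\begin{equation}\label{Small}
q_l(n-m)\sim c_l\,\varepsilon^{2^{l-r}},\qquad
np_l(n-m)\sim g_l\,\varepsilon^{2^{l-r}},\qquad l\geq r.
\end{equation}
Note that $2^{l-r}\geq l-r+1$, with equality only for $l=r$ and $l=r+1$.

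\medskip
\textbf{Proof of Theorem \ref{T_sharp}.} Take $r=i$. Then $\varepsilon m\to y>0$,
$\varepsilon m^{r-l}\sim y^{i-l}\varepsilon^{l-i+1}$ and
$1-s_l=(\lambda_l+o(1))\varepsilon^{l-i+1}$ for $l\geq i$. By (\ref{Small}),
\[
x_l=y^{l-i}\lambda_l',\qquad\mathbf{d}=(g_i,\,yg_{i+1},\,0,\dots,0).
\]
Since $y\,\partial/\partial x_{i+1}=\partial/\partial\lambda_{i+1}$, the claim
follows from (\ref{Lim}) and (\ref{phi}). \hfill$\square$

\medskip
\textbf{Proof of Theorem \ref{T_interm}.} Take $r=i+1$. The assumption on $m$
says precisely that $\varepsilon m\to0$ and $\varepsilon m^2\to\infty$, so $y=0$.
For $l>r$ the quantities in (\ref{Small}) are
$O(\varepsilon^{l-r+1})=o(\varepsilon m^{r-l})$. Hence
\[
\mathbf{x}=(\lambda_{i+1}+c_{i+1},\lambda_{i+2},\dots,\lambda_N),\qquad
\mathbf{d}=(g_{i+1},0,\dots,0),
\]
and the claim again follows from (\ref{Lim}) and (\ref{phi}). \hfill$\square$

\medskip
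\textbf{Proof of Theorem \ref{T_final}.} Take $r=N$, so that $\varepsilon=1/n$,
$\varepsilon m\to y$ and $\kappa=\gamma_1$. Put $\mu=\lambda_N+1/(1-y)$. Since
$n-m\sim(1-y)n$ and $\Phi_N(\lambda)=\lambda/(1+b_N\lambda)$, we have
\[
x_N=\frac{\mu}{b_N},\qquad d_N=\frac1{b_N(1-y)^2},\qquad
\varphi(x_N)=\frac{\mu}{b_N(1+y\mu)}.
\]
As $D_{N-1}b_N^{-\gamma_1}=c_1=g_1/\gamma_1$, the limit in (\ref{Lim}) equals
\[
\frac1{\gamma_1(1-y)^2}\,\frac{d}{d\mu}\Big(\frac{\mu}{1+y\mu}\Big)^{\gamma_1}
=\big((1-y)\mu\big)^{-1+\gamma_1}\big((1-y)(1+y\mu)\big)^{-1-\gamma_1}.
\]
Finally, $(1-y)\mu=1+(1-y)\lambda_N$ and $(1-y)(1+y\mu)=1+y(1-y)\lambda_N$.
\hfill$\square$

\end{document}
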